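# A short proof of the existence and linear stability of quasi-periodic standing gravity-capillary water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Berti and Montalto: in infinite depth, for a set of surface tension coefficients of asymptotically full measure, small linear standing waves with finitely many modes continue to linearly stable quasi-periodic standing waves of the full equations. The proof uses a basis of WKB solutions of the linearized equations and a Newton scheme that needs no tame estimates. The waves obtained are $C^\infty$.

## 1. Introduction and main result

This paper gives a new proof of the theorem of Berti and Montalto [8] on time quasi-periodic standing waves at the surface of a two-dimensional ideal fluid. The fluid is irrotational, is subject to gravity and surface tension, and fills the region $\{(x,y)\in\mathbb T\times\mathbb R:\ y<\eta(t,x)\}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Gravity is normalized to $1$, and the surface tension $\kappa$ ranges over $I=[\kappa_1,\kappa_2]\subset(0,\infty)$.

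In the formulation of Zakharov [21] and Craig–Sulem [10], the unknown $u=(\eta,\psi)$ solves $\partial_tu=X(u)$, that is,
$$
\partial_t\eta=G(\eta)\psi,\qquad 
\partial_t\psi=-\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\kappa\,\partial_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}. \tag{1.1}
$$
Here $G(\eta)\psi=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$, where $\Phi$ is the harmonic extension of $\psi$ to the fluid region with $\nabla\Phi\to0$ as $y\to-\infty$.

The vector field $X$ preserves pairs of even functions with zero mean. We denote by $\mathcal H^s$ the space of such pairs in $H^s(\mathbb T)\times H^{s-1/2}(\mathbb T)$. The system is reversible: $X\circ\varrho=-\varrho\circ X$ for $\varrho(\eta,\psi)=(\eta,-\psi)$. A *standing wave* is a solution that is even in $x$ and satisfies $u(-t)=\varrho u(t)$.

Time periodic standing waves were constructed by Plotnikov–Toland [19] and Iooss–Plotnikov–Toland [14] for pure gravity, and by Alazard–Baldi [1] with surface tension. Quasi-periodic ones were first obtained in [8], building on the KAM theory for quasi-linear equations of Baldi–Berti–Montalto [4]. Later results include [3, 7, 12, 13]. They follow the same general plan: pseudo-differential conjugations with tame estimates, then a KAM diagonalization, all inside a Nash–Moser iteration. Alazard and Shao [2] replace such iterations by paradifferential fixed point arguments in several other problems. We know of no such treatment of (1.1).

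The linear frequencies and the linear standing waves of (1.1) are
$$
\omega_j(\kappa)=\sqrt{j(1+\kappa j^2)},\qquad 
\mathbf s_j(\varphi,x)=\big(\cos\varphi_j,\ -j^{-1}\omega_j\sin\varphi_j\big)\cos jx,\qquad j\ge1.
$$
Fix a finite nonempty set $\mathbb S\subset\{1,2,\dots\}$ of tangential sites. Put $\nu=|\mathbb S|$, $\vec\omega=(\omega_j)_{j\in\mathbb S}$ and $\varphi=(\varphi_j)_{j\in\mathbb S}\in\mathbb T^\nu$.

**Theorem 1.1 (KAM for gravity-capillary water waves).** *For every $\mathbb S$ and every integer $\bar s\ge1$ there is $\varepsilon_0\in(0,1)$ with the following property. For each $\xi\in(0,\infty)^\nu$ with $|\xi|\le\varepsilon_0^2$ there is a Borel set $\mathcal G_\xi\subset I$, with*
$$\lim_{\xi\to0}|\mathcal G_\xi|=\kappa_2-\kappa_1,$$
*such that for $\kappa\in\mathcal G_\xi$ the system (1.1) has a standing wave solution $u(\tilde\omega t,x)$, where*
$$
u=\sum_{j\in\mathbb S}\sqrt{\xi_j}\,\mathbf s_j+r\ \in C^\infty(\mathbb T^\nu\times\mathbb T,\mathbb R^2)
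$$
*and $\tilde\omega$ is Diophantine. As $\xi\to0$, uniformly in $\kappa\in\mathcal G_\xi$, one has $\tilde\omega-\vec\omega(\kappa)\to0$ and $\|r\|_{H^{\bar s}}=o(\sqrt{|\xi|})$. These solutions are linearly stable.*

Some comments follow.

1. **Linear stability.** We construct a linear change of variables $h=\mathbf W(\tilde\omega t)(\theta,y,z)$, with $\theta,y\in\mathbb C^\nu$ and $z=(z_a)_{a\ne0,\,|a|\notin\mathbb S}$, which transforms $\partial_th=dX(u(\tilde\omega t))h$ into
$$
\dot\theta=-\mathbf b(\tilde\omega t)(y,z),\qquad \dot y=0,\qquad \dot z_a=i\mu_az_a,\qquad \mu_a\in\mathbb R. \tag{1.2}
$$
For $|s|\le\bar s$, the map $\mathbf W(\varphi)$ is an isomorphism from the space with squared norm $|\theta|^2+|y|^2+\sum|a|^{2s}|z_a|^2$ onto $\mathcal H^s$, uniformly in $\varphi$. The $\theta$-directions span the tangent space $T_t$ of the torus at $u(\tilde\omega t)$. Hence
$$
\operatorname{dist}_{\mathcal H^s}(h(t),T_t)\le C\operatorname{dist}_{\mathcal H^s}(h(0),T_0)\qquad\text{for all }t\in\mathbb R .
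$$
This is the coordinate-free form of the stability proved in [8]. The asymptotics of the Floquet exponents are given in (5.1).

2. **Comparison with [8].** Theorem 1.1 of [8] is the same statement for some $\bar s$, with $u\in H^{\bar s}$.

3. **Results used without proof.** Besides textbook analysis, we use the shape derivative formula (6.1) and Rüssmann's sublevel estimate (3.2). No result of [8] is used.

### 1.1. Ideas of proof

1. *A Newton scheme without tame estimates* (Section 8). The approximate inverse is only required to send frequencies $\le N$ to frequencies $\le AN$, up to a relative error $N^{-2}$. This may cost any fixed number of derivatives of the approximate solution. Along geometric scales $N_n$, a gain of $N_n^{-1}$ at each step accumulates to superpolynomial convergence. Consequently we never count how many derivatives of the coefficients the linear analysis uses. Newton schemes based on off-diagonal decay of the inverse are due to Craig–Wayne [11] and Bourgain [9], who also uses geometric scales.

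2. *One WKB basis in place of a chain of conjugations* (Section 6). On functions with large positive frequency, $G(\eta)$ acts as $-i\partial_x$ up to a negligible error. Approximate Floquet solutions of any accuracy then come from an algebraic recursion, as in geometrical optics [16]. A summation by parts shows that they are complete. This replaces the pseudo-differential calculus, the Egorov analysis and the flow estimates of [8]. The recursion is a counterpart of the descent method of [14, 19], and the term of size $j^{1/2}$ in the phase was introduced in [1].

3. *No action-angle variables* (Section 5). The tangent vectors of the torus are put into the basis, which makes the linearized operator triangular. The device comes from [17, 22]; see [6] for Hamiltonian PDEs. As in reversible KAM theory [18], symmetry removes the one resonant block.

4. *Small divisors* (Sections 3, 4 and 7). The remainder left by the WKB basis is smoothing, so the Melnikov conditions may lose derivatives in space, as in [3]. The measure estimate is the degenerate KAM theory of [5, 20], used as in [8]. The divisors are cut off smoothly, a standard device (see for instance [2]), so that every object is defined for all $\kappa$.

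To our knowledge, the use of the first two ideas to remove the tame pseudo-differential reduction is new.

### 1.2. Notation

We write $D=-i\partial_x$, $\partial_\omega=\omega\cdot\partial_\varphi$, $\mathbb Z_*=\mathbb Z\setminus\{0\}$, $\omega_{-j}=-\omega_j$ and $\langle k\rangle=1+|k|$. Averages are denoted by $\langle\cdot\rangle_x$ and $\langle\cdot\rangle_\varphi$. Kernels and scalar products refer to the normalized measure on $\mathbb T$. Function spaces are complexified.

## 2. Functional setting

### 2.1. Norms and symmetries

The vectors
$$\mathbf e_a=(1,\ i\omega_a/|a|)\cos ax,\qquad a\in\mathbb Z_*,$$
satisfy $dX(0)\mathbf e_a=i\omega_a\mathbf e_a$ and $\overline{\mathbf e_a}=\varrho\mathbf e_a=\mathbf e_{-a}$. Moreover $\mathbf s_j=\operatorname{Re}(e^{i\varphi_j}\mathbf e_j)$. Coordinates in this basis identify $\mathcal H^s$ with $\mathfrak h^s=\{z:\sum|a|^{2s}|z_a|^2<\infty\}$.

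We call $h=\sum h_{\ell,a}e^{i\ell\cdot\varphi}\mathbf e_a$ *reversible* if all $h_{\ell,a}$ are real, and *anti-reversible* if they are all imaginary. For real-valued $h$ these conditions mean $h(-\varphi)=\varrho h(\varphi)$ and $h(-\varphi)=-\varrho h(\varphi)$ respectively.

All objects depend on a parameter $\lambda=(\kappa,\vartheta)\in I\times[0,1]$. The auxiliary variable $\vartheta$ is used only in Section 8.2. For an integer $q\ge2$, fixed in Section 3, let $|f|_q=\sum_{|k|\le q}\sup|\partial_\lambda^kf|/k!$. This is an algebra norm.

The *degree* of a Fourier index is
$$
|(\ell,a)|=\max\{|\ell|^{1/2},|a|\},\qquad |(\ell,a,b)|=\max\{|\ell|^{1/2},|a|+|b|\}.
$$
Thus $\partial_\varphi$ has order two. For $s\ge0$ and $0\le\sigma\le1$ set
$$
\|f\|_{s,\sigma}=\sum_{\mathbf k}|f_{\mathbf k}|_q\,(1+|\mathbf k|)^se^{\sigma|\mathbf k|},\qquad \|f\|_s=\|f\|_{s,0}.
$$
We use this formula for scalar functions of $(\varphi,x)$, for phase space valued functions in the basis $\mathbf e_a$, for kernels depending on $(\varphi,x,y)$, and for matrices $T_{ab}(\varphi)$. The projection on degrees $\le N$ is $\Pi_N$, and $\Pi_N^\perp=1-\Pi_N$.

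The degree is subadditive. Hence these norms are submultiplicative for pointwise products, for the composition and action of kernels, and for matrix products. Bounding the degree of a product by $n$ times the largest degree of its factors also gives
$$
\|T_1\cdots T_n\|_s\le n^s\sum_{i}\|T_i\|_s\prod_{i'\ne i}\|T_{i'}\|_0. \tag{2.1}
$$
Finally, summing a geometric progression for each Fourier mode gives
$$
f(\varphi,x)-f(\varphi,y)=(e^{i(x-y)}-1)\,\tilde f(\varphi,x,y),\qquad \|\tilde f\|_{s,\sigma}\le\|f\|_{s+1,\sigma}. \tag{2.2}
$$

### 2.2. Dirichlet–Neumann operator

**Lemma 2.1.** *For each $s\ge0$ there are $r_s,C_s>0$ such that the following hold uniformly in $\sigma\in[0,1]$.*

*(i) If $\|\eta\|_{s+3,\sigma}\le r_s$, then $G(\eta)=|D|+\mathcal R_G$, where the kernel of $\mathcal R_G$ satisfies $\|\mathcal R_G\|_{s,\sigma}\le C_s\|\eta\|_{s+3,\sigma}$.*

*(ii) $X$ is analytic on the ball $\|u\|_{s+4,\sigma}<r_s$, and there $\|X(u)\|_{s,\sigma}\le C_s$.*

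*Proof.* Let $\eta,\psi$ be smooth and real, and put $z(x)=x+i\eta(x)$. The function $f=\Phi_x-i\Phi_y$ is holomorphic, periodic, and vanishes at infinite depth. Moreover $g:=f(z)z'=\psi_x-iG(\eta)\psi$. The Cauchy–Plemelj formula gives
$$
ig(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}z'(x)\cot\frac{z(x)-z(y)}2\,g(y)\,dy .
$$
With $\mathsf d=\eta(x)-\eta(y)$, the kernel equals $\cot\frac{x-y}2+\mathcal K_1+i\mathcal K_2$, where $\mathcal K_1,\mathcal K_2$ are real and
$$
\mathcal K_1+i\mathcal K_2=2\partial_x\log\Big(\cosh\frac{\mathsf d}2+i\cot\frac{x-y}2\,\sinh\frac{\mathsf d}2\Big).
$$
By (2.2), $\mathsf d\cot\frac{x-y}2=i(e^{i(x-y)}+1)\tilde\eta$. So the right-hand side is a convergent power series in $\eta$, of norm at most $C_s\|\eta\|_{s+2,\sigma}$. Its even and odd parts in $\eta$ are $\mathcal K_1$ and $i\mathcal K_2$.

The kernel $\cot\frac{x-y}2$ is that of the Hilbert transform. Taking real parts, we get $(1-\mathcal K_2)G(\eta)=|D|+\mathcal K_1\partial_x$, that is,
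$$\mathcal R_G=(1-\mathcal K_2)^{-1}(\mathcal K_1\partial_x+\mathcal K_2|D|).$$
A Neumann series proves (i), and (ii) follows from (1.1). The components of $X(u)$ have zero mean because $\operatorname{Im}\int f\,dz=\operatorname{Re}\int f^2dz=0$ along the surface. ∎

### 2.3. States and asymptotic notation

Fix $\gamma\in(0,1)$, let $\alpha\in[\gamma,1]^\nu$, and put $v_0=\sum_{j\in\mathbb S}\alpha_j\mathbf s_j$. Writing $u=\varepsilon v$, we look for zeros of
$$
\mathcal F(v,\omega)=\partial_\omega v-\varepsilon^{-1}X(\varepsilon v).
$$
A *state* is a triple $\mathbf u=(\varepsilon,\omega,v)$, where $\varepsilon>0$, $\omega(\lambda)\in\mathbb R^\nu$ is of class $C^q$, and $v$ is real and reversible with all norms $\|v\|_s$ finite. Its size is
$$|\mathbf u|_K=\varepsilon+|\omega-\vec\omega|_q+\|v-v_0\|_K .$$
At a state, $\mathcal F$ is real and anti-reversible. The linearized operator $\mathcal L=\partial_\omega-dX(\varepsilon v)$ is real and maps reversible functions to anti-reversible ones. Differentiating $\mathcal F$ in $\varphi$ gives
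$$\mathcal L\,\partial_{\varphi_j}v=\partial_{\varphi_j}\mathcal F. \tag{2.3}$$

A quantity attached to a state is $O(1)$ if there are $K,\delta,C>0$ such that it is defined and bounded by $C$ whenever $|\mathbf u|_K\le\delta$. It is $o(1)$ if such $K,\delta$ exist for every $C>0$. These are the usual Landau symbols for convergence in $C^\infty$.

A function or kernel is $O(1)$, or $o(1)$, if each of its norms $\|\cdot\|_s$ is. Here $K$ and $\delta$ may depend on $s$ in any way. We write $P\lesssim Q$ if $P\le O(1)\,Q$ uniformly in the Fourier and mode indices. Constants may depend on $\gamma$, but not on $\alpha$. Any finite number of such statements hold on a common set $|\mathbf u|_K\le\delta$.

### 2.4. Confined operators

Let $d=2\nu+2$, so that $\sum|\mathbf k|^{-d}<\infty$ over $\mathbf k\in\mathbb Z^\nu\times\mathbb Z_*$.

**Definition 2.2.** Let $0\le m\le\beta$. An operator $T=(T_{\mathbf k\mathbf k'})$ depending on the state is *$\beta$-confined of order $m$* if, for some fixed $A\ge1$,
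$$
|T_{\mathbf k\mathbf k'}|_q\lesssim|\mathbf k'|^m\ \text{ for all }\mathbf k,\mathbf k',\qquad 
|T_{\mathbf k\mathbf k'}|_q\lesssim|\mathbf k|^{m-\beta}\ \text{ for }|\mathbf k|>A|\mathbf k'| .
$$

Summing over $\mathbf k$ shows that, for $0\le s\le\beta-m-d$,
$$
\|Tf\|_s\lesssim\|f\|_{s+m+d},\qquad 
\|\Pi_{AN}^\perp T\,\Pi_Nf\|_s\lesssim N^{s+m+d-\beta}\|f\|_0 . \tag{2.4}
$$

**Lemma 2.3 (Composition).** *If $T,T'$ are $\beta$-confined of orders $m,m'$ and $m+m'+d\le\beta$, then $TT'$ is $\beta$-confined of order $m+m'+d$.*

*Proof.* The first bound follows from (2.4) for $T'$ with $s=m$. For the second, let $|\mathbf k|>AA'|\mathbf k'|$ and split $\sum_{\mathbf k''}T_{\mathbf k\mathbf k''}T'_{\mathbf k''\mathbf k'}$. The terms with $|\mathbf k|>A|\mathbf k''|$ contribute $\lesssim|\mathbf k|^{m-\beta}|\mathbf k'|^{m'+d}$. In the other terms $|\mathbf k''|\ge|\mathbf k|/A>A'|\mathbf k'|$. They contribute $\lesssim\sum|\mathbf k''|^{m+m'-\beta}\lesssim|\mathbf k|^{m+m'+d-\beta}$. ∎

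A matrix $T_{ab}(\varphi)$ acts on functions of $\varphi$ by multiplication. Its entry at $\mathbf k=(\ell,a)$, $\mathbf k'=(\ell',b)$ is the Fourier coefficient $T_{(\ell-\ell',a,b)}$.

**Lemma 2.4 (Criteria).** *(i) Suppose that for every $n\ge0$, uniformly in $\varphi$,*
$$
|\partial_\varphi^nT_{ab}|_q\lesssim|b|^{m+3n/2}\ \text{ for all }a,b,\qquad |T_{ab}|_q\lesssim|a|^{-n}\ \text{ for }|a|>2|b| .
$$
*Then $T$ is $\beta$-confined of order $m$ for every $\beta\ge m$.*

*(ii) If $\|T\|_\beta=O(1)$, then $T$ and $1+T$ are $\beta$-confined of order $0$.*

*Proof.* Let $|\mathbf k|>2|\mathbf k'|$. Either $|a|=|\mathbf k|>2|b|$, or $|\ell|=|\mathbf k|^2$ and then $|\ell-\ell'|\ge\frac34|\mathbf k|^2$. This proves (ii), and (i) in the first case. In the second case, $n$ integrations by parts in $\varphi$ bound the entry by $O(1)|\mathbf k|^{m+3n/2-2n}$. ∎

## 3. Transversality properties

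Let $\mathcal J=\mathbb Z_*\setminus(-\mathbb S)$. It consists of the *tangential* indices $a\in\mathbb S$ and the *normal* indices $a$ with $|a|\notin\mathbb S$. Put
$$
(a^*,\ \mu_a^{\rm lin},\ \varsigma_a)=\begin{cases}(-a,\ \omega_a,\ \operatorname{sign}(a)|a|^{1/2})& a\text{ normal},\\ (a,\ 0,\ 0)& a\text{ tangential}.\end{cases}
$$
Let $\mathcal I$ be the set of $\iota=(\ell,a,b)\in\mathbb Z^\nu\times\mathcal J^2$ other than the triples $(0,a,a)$ and the triples $(0,a,b)$ with $a,b\in\mathbb S$. For $\iota\in\mathcal I$ define
$$
\Delta_\iota^{\rm lin}=\vec\omega\cdot\ell-\mu_a^{\rm lin}+\mu_b^{\rm lin},\qquad \mathfrak n_\iota=1+|\ell|+|\varsigma_a^3-\varsigma_b^3| .
$$
This one family contains the Diophantine divisors and both kinds of Melnikov divisors.

**Lemma 3.1 (Transversality).** *The functions $\Delta_\iota^{\rm lin}/\mathfrak n_\iota$ are bounded in every $C^k(I)$. There are $k_0\ge1$ and $\rho_0>0$ such that*
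$$\max_{k\le k_0}|\partial_\kappa^k\Delta_\iota^{\rm lin}(\kappa)|\ge\rho_0\,\mathfrak n_\iota\qquad\text{for all }\kappa\in I,\ \iota\in\mathcal I. \tag{3.1}$$

*Proof.* The functions $\sqrt\kappa$ and $\omega_j=j^{3/2}\sqrt{\kappa+j^{-2}}$ have distinct branch points, so they are linearly independent. In particular no $\Delta^{\rm lin}_\iota$ vanishes identically. In the half-plane $\operatorname{Re}\kappa>0$, the differences $\mu^{\rm lin}_a-\varsigma_a^3\sqrt\kappa$ are locally bounded uniformly in $a$. So the functions $\Delta_\iota^{\rm lin}/\mathfrak n_\iota$ form a locally bounded holomorphic family.

Zero is not in the closure of this family. Indeed, indices with $\mathfrak n_\iota$ bounded give only finitely many functions. If $\mathfrak n_\iota\to\infty$, every limit has the form $\vec\omega\cdot c+c'\sqrt\kappa$ with $|c|+|c'|=1$.

If (3.1) failed for all $k_0$ and $\rho_0$, Montel's theorem would give an element of the closure vanishing to infinite order at a point of $I$. This is impossible. ∎

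We use the following form of Rüssmann's estimate [20, Theorem 17.1]. Let $f$ be real, with $\|f\|_{C^{k_0+1}(I)}\le C_1$ and $\max_{k\le k_0}|f^{(k)}|\ge\rho$ on $I$. Then
$$|\{\kappa\in I:|f(\kappa)|<t\}|\le C(I,k_0,\rho,C_1)\,t^{1/k_0}\qquad\text{for all }t>0. \tag{3.2}$$

Now fix
$$q=k_0+1,\qquad \tau=k_0(2\nu+4),\qquad \tau_1=\tau+q(\tau+2),\qquad j_0=\min\mathbb S .$$
Let $\chi$ be smooth, real and even, with $\chi=0$ near $0$ and $\chi=1$ outside $(-1,1)$. For a real function $\Delta(\lambda)$ put
$$[\Delta]_\iota^{-1}=\chi(\gamma^{-1}|\iota|^\tau\Delta)/\Delta .$$
This is odd in $\Delta$, and equals $1/\Delta$ where $|\Delta|\ge\gamma|\iota|^{-\tau}$. By the chain rule,
$$|\Delta|_q\lesssim|\iota|^2\quad\Longrightarrow\quad \big|[\Delta]_\iota^{-1}\big|_q\lesssim|\iota|^{\tau_1}. \tag{3.3}$$
We denote by $\partial_\omega^{-1}$ the Fourier multiplier equal to $-i[\omega\cdot\ell]^{-1}_{(\ell,j_0,j_0)}$ for $\ell\ne0$ and to $0$ for $\ell=0$. It preserves real-valued functions.

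## 4. Existence theorem and measure estimates

The following theorem is proved in Sections 5–8.

**Theorem 4.1.** *For every $\gamma\in(0,1)$ there is $\varepsilon(\gamma)>0$ with the following property. For $0<\varepsilon\le\varepsilon(\gamma)$ and $\alpha\in[\gamma,1]^\nu$ there are a state $(\varepsilon,\omega^{(\infty)},v_\infty)$, independent of $\vartheta$, and real functions $\Delta_\iota^{(n)}\in C^q(I)$, for $\iota\in\mathcal I$ and $0\le n\le\infty$, such that:*

*(a) $\|v_\infty-v_0\|_{2\bar s+1}+|\omega^{(\infty)}-\vec\omega|_q\le\gamma$, and $|\Delta_\iota^{(n)}-\Delta_\iota^{\rm lin}|_q\le\gamma\,\mathfrak n_\iota$.*

*(b) $|\Delta_\iota^{(n)}-\Delta_\iota^{(\infty)}|\le\gamma|\iota|^{-\tau}$ on $I$ whenever $n\ge|\iota|$.*

*(c) For $\kappa$ in the closed set*
$$\mathcal G=\{\kappa\in I:\ |\Delta_\iota^{(n)}(\kappa)|\ge2\gamma|\iota|^{-\tau}\ \text{ for all }\iota\in\mathcal I,\ 0\le n\le\infty\},$$
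*the vector $\omega^{(\infty)}$ is Diophantine, $\mathcal F(v_\infty,\omega^{(\infty)})=0$, and the solution $\varepsilon v_\infty$ is linearly stable in the sense of (1.2).*

**Lemma 4.2 (Measure estimate).** *For small $\gamma$ one has $|I\setminus\mathcal G|\le C\gamma^{1/k_0}$, where $C$ depends only on $I$ and $\mathbb S$.*

*Proof.* By (b), the set $I\setminus\mathcal G$ is covered by the sets $\{|\Delta_\iota^{(n)}|<3\gamma|\iota|^{-\tau}\}$ with $n<|\iota|$ or $n=\infty$. By (a) and Lemma 3.1, the estimate (3.2) applies to $\Delta_\iota^{(n)}/\mathfrak n_\iota$ with $\rho=\rho_0/2$ and with $C_1$ independent of $\gamma$. At most $CN^{2\nu+2}$ indices have $|\iota|\le N$. Therefore
$$|I\setminus\mathcal G|\le C\gamma^{1/k_0}\sum_\iota|\iota|^{1-\tau/k_0}\le C\gamma^{1/k_0}.\qquad∎$$

**Proof of Theorem 1.1.** Put $\varepsilon=\sqrt{|\xi|}$. Choose $\gamma=\gamma(\xi)$ tending to $0$ with $\xi$, so slowly that $\varepsilon\le\varepsilon(\gamma)$. Apply Theorem 4.1 with $\alpha_j=\max\{\gamma,\sqrt{\xi_j}/\varepsilon\}$, and take
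$$u=\varepsilon v_\infty,\qquad \tilde\omega=\omega^{(\infty)},\qquad \mathcal G_\xi=\mathcal G.$$
The norm $\|\cdot\|_{2\bar s+1}$ controls the $H^{\bar s}$ norm, and $|\varepsilon\alpha_j-\sqrt{\xi_j}|\le\gamma\varepsilon$. Hence $\|r\|_{H^{\bar s}}\le C\gamma\varepsilon$. The other assertions follow from (a), (c) and Lemma 4.2. ∎

## 5. Approximate inverse

The linear analysis is summarized in the next proposition, proved in Sections 6 and 7. Put $m_0=4q+2d$ and $m_*=m_0+d$. We identify a family of phase space valued functions $(\mathbf W_a(\varphi))_{a\in\mathbb Z_*}$ with the matrix that has these columns in the basis $(\mathbf e_a)$.

**Proposition 5.1 (Reducibility).** *Let $\beta\ge m_*+4$. To every sufficiently small state one can attach real functions $\mu_a(\lambda)$, $a\in\mathcal J$, an invertible matrix $\mathbf W(\varphi)$, and a matrix $\mathbf b(\varphi)=(\mathbf b_{ja})_{j\in\mathbb S,\,a\in\mathcal J}$ with the following properties.*

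*(i) $\mathbf W^{\pm1}$ and $\mathbf b$ are $\beta$-confined of order $m_*$. They are bounded on $\mathfrak h^s$ for $|s|\le\bar s+3$, uniformly in $\varphi$.*

*(ii) $\mathbf W_{-j}=\partial_{\varphi_j}v$ for $j\in\mathbb S$. For $a\in\mathcal J$, the column $\mathbf W_a$ is reversible, $\mathbf b_{ja}$ has real Fourier coefficients, and*
$$\overline{\mathbf W_a}=\mathbf W_{a^*},\qquad \overline{\mathbf b_{ja}}=\mathbf b_{ja^*},\qquad \mu_{a^*}=-\mu_a .$$

*(iii) For given $\varepsilon$ and $\alpha$, the number $\mu_a(\lambda)$ depends only on $\kappa$, $\omega(\lambda)$ and $v(\lambda)$. Moreover*
$$\mu_a=\mu_a^{\rm lin}+\mathtt m_3\varsigma_a^3+\mathtt m_1\varsigma_a+\mathtt r_a,\qquad |\mathtt m_3|_q+|\mathtt m_1|_q+\sup_a|\mathtt r_a|_q=o(1). \tag{5.1}$$

*(iv) Put $\Delta_\iota=\omega\cdot\ell-\mu_a+\mu_b$, and call $\lambda$ non-resonant if $|\Delta_\iota(\lambda)|\ge2\gamma|\iota|^{-\tau}$ for all $\iota\in\mathcal I$. At such $\lambda$,*
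$$\mathcal L\mathbf W_a=-i\mu_a\mathbf W_a+\sum_{j\in\mathbb S}\mathbf b_{ja}\,\partial_{\varphi_j}v,\qquad a\in\mathcal J. \tag{5.2}$$

By (ii), $\mu_a=0$ for $a\in\mathbb S$. Since $|\varsigma_a-\varsigma_b|\le|\varsigma_a^3-\varsigma_b^3|$, formula (5.1) gives
$$|\Delta_\iota-\Delta_\iota^{\rm lin}|_q\le o(1)\,\mathfrak n_\iota,\qquad |\Delta_\iota|_q\lesssim|\iota|^2. \tag{5.3}$$
The order $m_*$ does not depend on $\beta$. We may therefore fix
$$\sigma_*=3m_*+2\tau_1+5d,\qquad \beta=\sigma_*+6 .$$

**Theorem 5.2 (Approximate inverse).** *There is $A\ge1$ with the following property. Let the state be sufficiently small, and let $f=\Pi_Nf$ be real and anti-reversible. Then there are a real reversible $h$, an odd function $\theta(\varphi)\in\mathbb R^\nu$, and $\hat\omega\in\mathbb R^\nu$, all defined for every $\lambda$, such that*
$$
\|h\|_0+\|\theta\|_0+|\hat\omega|_q\lesssim N^{\sigma_*}\|f\|_0,\qquad \|\Pi_{AN}^\perp h\|_4\lesssim N^{-2}\|f\|_0, \tag{5.4}
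$$
*and, at non-resonant $\lambda$,*
$$\mathcal Lh+\hat\omega\cdot\partial_\varphi v=f+\theta\cdot\partial_\varphi\mathcal F. \tag{5.5}$$

*Proof.* Applying $\mathbf W^{-1}$, write $f=g'\cdot\partial_\varphi v+\sum_{a\in\mathcal J}g_a\mathbf W_a$. This expansion is unique. By (ii), it follows that $g'$ is real and even, that the Fourier coefficients $g_{\ell,a}$ are imaginary, and that $\overline{g_a}=g_{a^*}$. For $a\in\mathbb S$ the coefficient $g_{0,a}$ is thus both real and imaginary, so it vanishes.

Put $z_{0,a}=0$ for $a\in\mathbb S$, and $z_{\ell,a}=-i[\omega\cdot\ell-\mu_a]^{-1}_{(\ell,a,j_0)}\,g_{\ell,a}$ otherwise. Define
$$
\hat\omega=\langle g'-\mathbf bz\rangle_\varphi,\qquad \theta=\partial_\omega^{-1}(g'-\mathbf bz),\qquad h=\theta\cdot\partial_\varphi v+\sum_{a\in\mathcal J}z_a\mathbf W_a .
$$
The coefficients $z_{\ell,a}$ are real and $\overline{z_a}=z_{a^*}$. So $\mathbf bz$ is real and even, and $h,\theta,\hat\omega$ have the stated symmetries.

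Each of $h,\theta,\hat\omega$ is obtained from $f$ by sums of products of at most five $\beta$-confined operators. At most three factors have order $m_*$. The others are multipliers of order at most $\tau_1$, by (3.3). By Lemma 2.3 the products have order $\sigma_*-d$, so (2.4) gives (5.4).

The same bounds show that the series for $h$ converges in $\|\cdot\|_4$, so $\mathcal L$ can be applied termwise. At non-resonant $\lambda$, (2.3) and (5.2) give
$$\mathcal Lh=(\partial_\omega\theta+\mathbf bz)\cdot\partial_\varphi v+\theta\cdot\partial_\varphi\mathcal F+\sum_a(\partial_\omega z_a-i\mu_az_a)\mathbf W_a .$$
All the cutoffs equal $1$ there, and (5.5) follows. ∎

## 6. The linearized operator in a WKB basis

Let $u=\varepsilon v=(\eta,\psi)$ and set
$$
B=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\quad V=\psi_x-B\eta_x,\quad c=(1+\eta_x^2)^{-3/2},\quad \mathfrak a=1+\partial_\omega B+VB_x .
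$$
By Lemma 2.1, the functions $B$, $V$, $c-1$, $\mathfrak a-1$ and the kernel $\mathcal R_G$ are $o(1)$. The shape derivative formula [15] states that
$$d_\eta\big(G(\eta)\psi\big)[\hat\eta]=-G(\eta)(B\hat\eta)-\partial_x(V\hat\eta). \tag{6.1}$$
Direct differentiation of (1.1) in the direction $h=(\hat\eta,\hat\psi)$ gives
$$dX_2[h]=-\hat\eta-V\hat\psi_x+BV\hat\eta_x+B\,dX_1[h]+\kappa\partial_x(c\hat\eta_x).$$
In terms of Alinhac's good unknown $\zeta=\hat\psi-B\hat\eta$, we obtain $\mathcal Lh=(f_1,\ f_2+Bf_1)$, where
$$
f_1=\partial_\omega\hat\eta+\partial_x(V\hat\eta)-G(\eta)\zeta,\qquad 
f_2=\partial_\omega\zeta+V\zeta_x+\mathfrak a\hat\eta-\kappa\partial_x(c\hat\eta_x). \tag{6.2}
$$
These formulas define $\mathcal L$ on all pairs of functions, and $\mathcal L$ commutes with $x\mapsto-x$.

### 6.1. Approximate Floquet solutions

Replace $G(\eta)$ by $D$ in (6.2), and put $\hbar=j^{-1/2}$. We look for solutions of $(\mathcal L+i\Omega)h=0$ of the form
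$$\hat\eta=e^{ij(x+\mathsf S)},\qquad \zeta=ij^{1/2}\,\mathsf r\,\hat\eta,\qquad \Omega=j^{3/2}\,\mathsf m,$$
where $\mathsf S,\mathsf r$ depend on $(\varphi,x)$ and $\mathsf m$ only on $\varphi$. Write $\mathsf k=1+\mathsf S_x$ and $\mathsf o=\mathsf m+\hbar(\partial_\omega\mathsf S+V\mathsf k)$. After division by $ij^{3/2}\hat\eta$ and $j^2\hat\eta$ respectively, the two equations become
$$
\begin{aligned}
&\mathsf o-\mathsf r\mathsf k+i\hbar^2\mathsf r_x-i\hbar^3V_x=0,\\
&\kappa c\,\mathsf k^2-\mathsf r\mathsf o-i\hbar^2\kappa(c\mathsf k)_x+i\hbar^3(\partial_\omega\mathsf r+V\mathsf r_x)+\hbar^4\mathfrak a=0 .
\end{aligned} \tag{6.3}
$$
For $u=0$ they are solved by $\mathsf S=0$ and $\mathsf m=\mathsf r=\sqrt{\kappa+\hbar^4}=:\sum_n\mathsf c_n\hbar^n$. For general $u$ they are solved at $\hbar=0$ by
$$
\mathsf k_0=\frac{\sqrt{1+\eta_x^2}}{\big\langle\sqrt{1+\eta_x^2}\big\rangle_x},\qquad 
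\mathsf m_0=\sqrt\kappa\,\Big\langle\sqrt{1+\eta_x^2}\Big\rangle_x^{-3/2},\qquad \mathsf r_0=\frac{\mathsf m_0}{\mathsf k_0}. \tag{6.4}
$$
These functions satisfy $\kappa c\,\mathsf k_0=\mathsf r_0^2$.

**Lemma 6.1 (Formal solution).** *The system (6.3) has a unique formal solution $(\mathsf m,\mathsf S,\mathsf r)=\sum_n\hbar^n(\mathsf m_n,\mathsf S_n,\mathsf r_n)$ with leading terms (6.4) and $\langle\mathsf S_n\rangle_x=0$. Moreover:*

*(i) $\mathsf S_n$, $\mathsf m_n-\mathsf c_n$ and $\mathsf r_n-\mathsf c_n$ are $o(1)$.*

*(ii) $\mathsf S_0,\mathsf S_1,\mathsf m_0,\mathsf m_2$ are real-valued, and $\mathsf m_1=0$.*

*(iii) $\mathsf m_n$, $i\mathsf S_n$ and $\mathsf r_n$ have real Fourier coefficients.*

*Proof.* Take the coefficient of $\hbar^n$, $n\ge1$, and divide the second equation by $\mathsf r_0$. This gives
$$
\mathsf m_n-\mathsf r_0\mathsf k_n-\mathsf k_0\mathsf r_n=\mathsf f_n,\qquad 
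-\mathsf m_n+2\mathsf r_0\mathsf k_n-\mathsf k_0\mathsf r_n=\mathsf g_n,
$$
where $\mathsf f_n,\mathsf g_n$ involve only earlier coefficients. Subtracting, we get $2\mathsf m_n-3\mathsf r_0\mathsf k_n=\mathsf f_n-\mathsf g_n$. The function $\mathsf k_n=\partial_x\mathsf S_n$ must have zero mean, which forces
$$\mathsf m_n=\langle(\mathsf f_n-\mathsf g_n)/\mathsf r_0\rangle_x\big/\langle2/\mathsf r_0\rangle_x .$$
Then $\mathsf k_n$, $\mathsf S_n$ and $\mathsf r_n$ are determined. These operations are continuous in $C^\infty$, which proves (i).

For $n=1$ we have $\mathsf g_1=-\mathsf f_1=\partial_\omega\mathsf S_0+V\mathsf k_0$, which is real and odd in $x$. Since $\mathsf r_0$ is even in $x$, we get $\mathsf m_1=0$, and $\mathsf S_1,\mathsf r_1$ are real. For $n=2$ we have $\operatorname{Im}\mathsf f_2=-\partial_x\mathsf r_0$ and $\operatorname{Im}\mathsf g_2=2\partial_x\mathsf r_0$. Since $\langle\partial_x\mathsf r_0/\mathsf r_0\rangle_x=0$, the function $\mathsf m_2$ is real. This proves (ii).

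Functions with real Fourier coefficients form a real algebra, stable under $i\partial_x$, $i\partial_\omega$, averaging in $x$, and taking reciprocals. By the parities of $u$, it contains $V$, $iB$, $\mathfrak a$, $c$ and the functions (6.4). So (iii) follows by induction. ∎

Fix an integer $M\ge4$, to be chosen in Proposition 6.5. For $j\ge1$ set
$$
\phi_j=jx+\sum_{n\le M}j^{1-\frac n2}\mathsf S_n,\qquad 
\rho_j=\frac{\omega_j}j+\sum_{n\le M}j^{\frac{1-n}2}(\mathsf r_n-\mathsf c_n),\qquad 
\Omega_j=\omega_j+\sum_{n\le M}j^{\frac{3-n}2}(\mathsf m_n-\mathsf c_n).
$$
Let $\mathcal P$ be the orthogonal projection on even functions with zero mean, and define
$$w_j=\mathcal P\big[(1,\ B+i\rho_j)\,e^{i\phi_j}\big],\qquad w_{-j}=\overline{w_j}.$$
By Lemma 6.1, each $w_a$ is reversible. The functions $\operatorname{Im}\phi_j$ and $\operatorname{Im}\Omega_j$ are $o(1)$ uniformly in $j$. For each fixed $a$ we have $w_a=\mathbf e_a+o(1)$.

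We shall use the following non-stationary phase estimate. If $f=O(1)$, then for every $n$,
$$\big|\langle f\,e^{i\phi_j-ikx}\rangle_x\big|_q\lesssim(j+|k|)^{-n}\qquad\text{when }|k-j|\ge j/2, \tag{6.5}$$
and the same holds for all $\varphi$-derivatives. Indeed, in this range $|j-k|\ge(j+|k|)/5$ and $\partial_x\phi_j-k=(j-k)(1+o(1))$. Also $|e^{i\phi_j}|$ is bounded, and each derivative in $(\lambda,\varphi)$ costs one power of $j$. Repeated integration by parts in $x$ gives (6.5).

**Lemma 6.2 (Accuracy).** *For each $s$ there is $c(s)$, independent of $M$, such that*
$$\|(\mathcal L+i\Omega_j)w_j\|_s\lesssim j^{c(s)-M/2}.$$
*For each fixed $j$, the left-hand side is $o(1)$.*

*Proof.* By (6.5), the means removed by $\mathcal P$ decay faster than any power of $j$. So does $(|D|-D+\mathcal R_G)(\rho_je^{i\phi_j})$. Since $\mathcal L$ commutes with $x\mapsto-x$, it remains to insert $\phi_j,\rho_j,\Omega_j$ in (6.3). By Taylor's formula in $\hbar$, the error there is $O(1)\,\hbar^{M+1}$. It is multiplied by $e^{i\phi_j}$ and by a factor of size at most $j^2$. Each derivative of $e^{i\phi_j}$ costs one power of $j$, whatever $M$ is. This proves the estimate. The last assertion follows from $dX(0)\mathbf e_j=i\omega_j\mathbf e_j$. ∎

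### 6.2. Completeness

For a $\varphi$-dependent matrix with integer indices put
$$[T]_{m,n}=\sup_b\ \langle b\rangle^{-m}\sum_{\ell,a}|T_{(\ell,a,b)}|_q\,\big(1+|\ell|+\big||a|-|b|\big|\big)^n .$$
We call $T$ a *small band matrix of order $m$* if $[T]_{m,n}=o(1)$ for every $n$. This property is preserved by composition with $\mathcal P$ and by multiplication by $O(1)$ functions. By Schur's test, such a matrix maps $H^{s+m}$ to $H^s$. Each $[\,\cdot\,]_{0,n}$ is an algebra norm. Hence, if $T$ is a small band matrix of order $0$, so is $(1+T)^{-1}-1$.

Define $Fz=\sum_{j\ge1}z_je^{i\phi_j}$ and $(F^*f)_j=\langle f\,\overline{e^{i\phi_j}}\rangle_x$. A function $g(j)$ acts on sequences by multiplication.

**Lemma 6.3 (Almost orthogonality).** *(i) Let $g(j)=j^m$ with $m\in\mathbb R$, or let $g(j)=\omega_j/j$ and $m=1/2$. Then $FgF^*-g(D)\mathbf 1_{D\ge1}$ is a small band matrix of order $m$.*

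*(ii) For each real $s$, the maps $F:\mathfrak h^s\to H^s$ and $F^*:H^s\to\mathfrak h^s$ have norm $O(1)$.*

*(iii) $F^*\mathcal PF=\frac12+o(1)$ in the operator norm of $\mathfrak h^0$.*

*The bounds in (ii) and (iii) are uniform in $(\lambda,\varphi)$.*

*Proof.* (i) Replace $g(j)$ by $g(j)e^{-tj^2}$, with $t>0$. By (6.5), each matrix entry converges as $t\to0$. So it suffices to prove bounds uniform in $t$. The kernel is
$$
\sum_{j\ge1}g(j)e^{-tj^2}e^{ij(x-y)}\exp\Big(\sum_{n\le M}j^{1-\frac n2}T_n\Big),\qquad T_n=i\mathsf S_n(x)-i\overline{\mathsf S_n(y)} .
$$
Expand the last exponential. The Gaussian factor makes the double series absolutely convergent. The term of degree zero gives $g(D)e^{-tD^2}\mathbf 1_{D\ge1}$. The term of degree $r\ge1$ is a sum of $(M+1)^r$ expressions
$$\frac1{r!}\,T_{n_1}\cdots T_{n_r}\sum_{j\in\mathbb Z}\mathfrak q(j)e^{ij(x-y)}. \tag{6.6}$$
Here $\mathfrak q(j)=g(j)j^{\varkappa}e^{-tj^2}$ for $j\ge1$, $\mathfrak q(j)=0$ for $j\le0$, and $\varkappa=\sum_i(1-n_i/2)$.

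Let $p$ be the number of $n_i$ equal to $0$ or $1$. Then $-Mr\le\varkappa\le p\le r$. Since $\mathsf S_0$ and $\mathsf S_1$ are real, (2.2) extracts a factor $(e^{i(x-y)}-1)^p$ from the product of the $T_{n_i}$. What remains is a product $P$ of $r$ kernels, taken from a fixed finite list of $o(1)$ kernels. Summation by parts absorbs the extracted factor and replaces $\mathfrak q$ by $\nabla^p\mathfrak q$, where $\nabla\mathfrak q(j)=\mathfrak q(j-1)-\mathfrak q(j)$. We claim that
$$|\nabla^p\mathfrak q(j)|_q\le C^r\,r!\,\langle j\rangle^m. \tag{6.7}$$

For $j\le0$ the left side vanishes. For $1\le j\le2p$ it is at most $C2^p(2p)^{p+|m|}$, which gives (6.7) because $p^p\le e^pp!$. For $j>2p$ it is bounded by a constant times the supremum of $|\mathfrak q^{(p)}(X)|_q$ over $j-p\le X\le j$. On the complex disc of radius $X/2$ about $X$, the Gaussian has modulus at most $1$, while $g$ is holomorphic with $|g|_q\le CX^m$. Cauchy's inequality gives $|\mathfrak q^{(p)}(X)|_q\le C^rp!\,X^{m+\varkappa-p}$. This proves (6.7).

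Expand $P$ in a Fourier series. The operator with kernel (6.6) becomes
$$\frac1{r!}\sum P_{(\ell,k,k')}\,e^{i\ell\cdot\varphi}e^{ikx}\,(\nabla^p\mathfrak q)(D)\,e^{ik'x}.$$
By (6.7), its norm $[\,\cdot\,]_{m,n}$ is at most $C^r\|P\|_{2n+|m|}\le(o(1))^r$. Summing the resulting geometric series over $r\ge1$ proves (i).

(ii) By (i), $\|F^*f\|_{\mathfrak h^s}^2=(Fj^{2s}F^*f,f)\lesssim\|f\|_{H^s}^2$. The bound for $F$ follows by duality.

(iii) The entry with indices $(k,j)$ is
$$
\tfrac12\big\langle e^{i\phi_j}\overline{e^{i\phi_k}}\big\rangle_x+\tfrac12\big\langle e^{i\phi_j(-x)}\overline{e^{i\phi_k(x)}}\big\rangle_x-\langle e^{i\phi_j}\rangle_x\overline{\langle e^{i\phi_k}\rangle_x}.
$$
We have $\phi_j-\overline{\phi_k}=(j-k)x+o(1)\langle j-k\rangle$, with bounded imaginary part. Hence the first term is $\frac12\delta_{jk}+o(1)$, uniformly on each band $|j-k|\le\text{const}$. Integration by parts shows that it is also $\lesssim\langle j-k\rangle^{-2}$. In the same way, the other two terms are $\lesssim(j+k)^{-2}$, and they are $o(1)$ for fixed $j,k$. Schur's test concludes the proof. ∎

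We now define the basis $W=(W_a)_{a\in\mathbb Z_*}$ by
$$
W_j=e^{i\partial_\omega^{-1}\Omega_j}\,w_j,\quad W_{-j}=\overline{W_j}\quad(j\ge1,\ j\notin\mathbb S);\qquad 
W_j=\mathbf s_j,\quad W_{-j}=\partial_{\varphi_j}v\quad(j\in\mathbb S).
$$
For $a\in\mathcal J$, the column $W_a$ is reversible and $\overline{W_a}=W_{a^*}$.

**Lemma 6.4 (Basis property).** *For small states, $W$ is invertible. For each $s$, the norms of $W^{\pm1}$ on $\mathfrak h^s$ are $O(1)$, uniformly in $\varphi$. The operators $W^{\pm1}$ are $\beta'$-confined of order $m_0$ for every $\beta'\ge m_0$.*

*Proof.* Let $W^0$ be the matrix with columns $w_a$, $a\in\mathbb Z_*$. On sequences supported on $a\ge1$,
$$
W^0=\mathcal P\Big(F,\ \ BF+iF\frac{\omega_j}j+i\sum_{n\le M}(\mathsf r_n-\mathsf c_n)\,Fj^{\frac{1-n}2}\Big).
$$
The complex conjugate formula holds for $a\le-1$. Let $\overline F$ have columns $\overline{e^{i\phi_j}}$, and define
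$$Yz=(F^*Z_+,\ \overline F^{\,*}Z_-),\qquad Z_\pm=2\sum_{j\ge1}z_{\pm j}\cos jx .$$
The two components of $Yz$ are placed on the positive and the negative indices respectively. By Lemma 6.3(ii), $W^0$ and $Y$ are bounded on $\mathfrak h^s$.

By Lemma 6.3(i), $W^0Yz$ equals $\sum z_a\mathbf e_a$ up to small band matrices applied to $z$. They have order $0$ in the first component and order $1/2$ in the second. Passing to the basis $(\mathbf e_a)$ divides the second component by $\omega_j/j\sim j^{1/2}$. So $W^0Y-1$ is a small band matrix of order $0$.

Let $\widetilde W$ be obtained from $W^0$ by replacing the columns $\pm j$, $j\in\mathbb S$, with
$$e^{\mp i\varphi_j}\big(\mathbf s_j\mp i\alpha_j^{-1}\partial_{\varphi_j}v\big)=\mathbf e_{\pm j}+o(1).$$
This changes finitely many columns by $o(1)$, and each row of $Y$ decays rapidly by (6.5). Hence $\widetilde WY=1+\mathcal E$, with $\mathcal E$ a small band matrix of order $0$. In particular $Y$ is injective on $\mathfrak h^0$. It is onto by Lemma 6.3(iii). Therefore $\widetilde W$ is invertible, and $\widetilde W^{-1}=Y(1+\mathcal E)^{-1}$.

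Finally $W=\widetilde W\Gamma$, where $\Gamma$ is block diagonal. On normal indices its entries are $e^{i\partial_\omega^{-1}\Omega_j}$ and their conjugates. On each pair $\pm j$, $j\in\mathbb S$, it is a $2\times2$ block which, like its inverse, is a trigonometric polynomial. Since $\operatorname{Im}\partial_\omega^{-1}\Omega_j$ is bounded uniformly in $j$, the operators $\Gamma^{\pm1}$ are bounded on $\mathfrak h^s$.

Lemma 2.4(i) applies with $m=2q$ to $\widetilde W$ and $Y$, by (6.5). It applies with $m=2q$ to $\Gamma^{\pm1}$, where each derivative costs $j^{3/2}$. It applies with $m=0$ to $(1+\mathcal E)^{-1}$. Lemma 2.3 completes the proof. ∎

### 6.3. Conclusion: reduction to a smoothing remainder

Put $\mu^0_{\pm j}=\pm\langle\Omega_j\rangle_\varphi$ for $j\ge1$, $j\notin\mathbb S$, and $\mu_j^0=0$ for $j\in\mathbb S$. By Lemma 6.1 these numbers are real and have the form (5.1).

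A $\mathcal J\times\mathcal J$ matrix is *of type $\pm$* if its Fourier coefficients are real and $T_{(-\ell,a^*,b^*)}=\pm T_{(\ell,a,b)}$. Under matrix products, types multiply like signs.

**Proposition 6.5.** *Given $s\ge0$, one can choose $M$ so that the following holds. There are a matrix $R$ of type $-$ and a matrix $\mathbf b^0$, with the symmetries required of $\mathbf b$ in Proposition 5.1(ii), such that $\|R\|_s+\|\mathbf b^0\|_s=o(1)$ and*
$$
\mathcal LW_b=-i\mu_b^0W_b-i\sum_{a\in\mathcal J}R_{ab}W_a+\sum_{j\in\mathbb S}\mathbf b^0_{jb}\,\partial_{\varphi_j}v,\qquad b\in\mathcal J, \tag{6.8}
$$
*at every $\lambda$ where $|\omega\cdot\ell|\ge\gamma|(\ell,j_0,j_0)|^{-\tau}$ for all $\ell\neq0$.*

*Proof.* For $j\ge1$, $j\notin\mathbb S$, put $\mathcal R_j=e^{i\partial_\omega^{-1}\Omega_j}(\mathcal L+i\Omega_j)w_j$ and $\mathcal R_{-j}=\overline{\mathcal R_j}$. For $j\in\mathbb S$ put $\mathcal R_j=\mathcal L\mathbf s_j$. At the stated $\lambda$ we have $\mathcal LW_b=-i\mu_b^0W_b+\mathcal R_b$.

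For every $\lambda$, define $-iR_{ab}$ and $\mathbf b^0_{jb}$ as the components of $W^{-1}\mathcal R_b$. This gives (6.8). The symmetries hold because $\mathcal R_b$ is anti-reversible and $\overline{\mathcal R_b}=\mathcal R_{b^*}$.

By (2.4) and Lemma 6.4,
$$\|R\|_s+\|\mathbf b^0\|_s\lesssim\sum_b|b|^s\|\mathcal R_b\|_{s+m_0+d}.$$
By Lemma 6.2, the term with index $b$ is $\lesssim|b|^{c'(s)-M/2}$, with $c'(s)$ independent of $M$. Choose $M\ge2c'(s)+4$, so that the series converges uniformly. Each term is $o(1)$; for $b\in\mathbb S$ this uses $\omega-\vec\omega=o(1)$. Hence the sum is $o(1)$. ∎

## 7. Diagonalization

Let $s_1=\beta+\bar s+\tau_1$, and apply Proposition 6.5 with $s=4s_1$.

**Lemma 7.1 (KAM reducibility).** *There are a matrix $U$ of type $+$ and real functions $\mu_a=-\mu_{a^*}$, constructed pointwise in $\lambda$, such that*
$$\|U^{\pm1}-1\|_{s_1}+\sup_a|\mu_a-\mu_a^0|_q=o(1).$$
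*At the values of $\lambda$ that are non-resonant for these $\mu_a$,*
$$\partial_\omega U-i(\mu^0+R)U=-iU\mu, \tag{7.1}$$
*where $\mu^0$ and $\mu$ are regarded as diagonal matrices.*

*Proof.* **The step.** Let $L_n=2^{(3/2)^n}$ and $R_0=R$. Suppose that $\mu^n$ and $R_n$ are given, both of type $-$. Let $Z_n$ be the diagonal part of $\langle\Pi_{L_n}R_n\rangle_\varphi$. Put
$$(\Psi_n)_\iota=[\omega\cdot\ell-\mu_a^n+\mu_b^n]_\iota^{-1}(R_n)_\iota\qquad\text{for }\iota\in\mathcal I,\ |\iota|\le L_n,$$
and set the other coefficients of $\Psi_n$ to zero. Define
$$
\mu^{n+1}=\mu^n+Z_n,\qquad R_{n+1}=(1+\Psi_n)^{-1}\big(\Pi_{L_n}^\perp R_n+R_n\Psi_n-\Psi_nZ_n\big).
$$
Then $\Psi_n$ has type $+$, while $\mu^{n+1}$ and $R_{n+1}$ have type $-$.

**Convergence.** Put $x_n=\|R_n\|_0$ and $y_n=\|R_n\|_{4s_1}$. As long as $\sum_{i<n}x_i\le1$, estimate (3.3) gives $\|\Psi_n\|_s\le CL_n^{\tau_1}\|R_n\|_s$. If also $\|\Psi_n\|_0\le1/2$, then (2.1) and the Neumann series give
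$$x_{n+1}\le C\big(L_n^{-4s_1}y_n+L_n^{\tau_1}x_n^2\big),\qquad y_{n+1}\le Cy_n .$$
Choose $C_1\ge L_0^{2s_1}$ such that $2C^{n+1}L_n^{-s_1}\le C_1$ for all $n$. Recall that $y_0=o(1)$, $s_1>\tau_1$ and $L_{n+1}^{2s_1}=L_n^{3s_1}$. Induction then gives, for small states,
$$x_n\le C_1y_0L_n^{-2s_1},\qquad y_n\le C^ny_0,$$
and these bounds imply the two smallness conditions used above.

Consequently $\|\Psi_n\|_{s_1}\lesssim y_0L_n^{\tau_1-s_1}$. The products $U_n=(1+\Psi_0)\cdots(1+\Psi_{n-1})$ and the matrices $\mu^n$ converge to limits $U$ and $\mu$ with the stated bounds. Moreover $|\mu_a^n-\mu_a|\le\frac\gamma2L_n^{-\tau}$ for small states.

**Conjugation.** At non-resonant $\lambda$, the last inequality shows that all the cutoffs in $\Psi_n$ equal $1$. Since $R_n$ has type $-$, its coefficients at $(0,a,b)$ with $a,b\in\mathbb S$ vanish. Hence
$$\partial_\omega\Psi_n-i[\mu^n,\Psi_n]=i(\Pi_{L_n}R_n-Z_n).$$
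By the definition of $R_{n+1}$, this is the operator identity
$$\big(\partial_\omega-i\mu^n-iR_n\big)(1+\Psi_n)=(1+\Psi_n)\big(\partial_\omega-i\mu^{n+1}-iR_{n+1}\big).$$
Composing these identities and letting $n\to\infty$ gives (7.1). ∎

**Proof of Proposition 5.1.** Extend $U$ by the identity on the indices $-\mathbb S$. Put $\mathbf W=WU$ and $\mathbf b=\mathbf b^0U$.

Property (i) follows from Lemmas 6.4, 2.4(ii) and 2.3, since a matrix with finite norm $\|\cdot\|_{s_1}$ is bounded on $\mathfrak h^s$ for $|s|\le s_1$. Property (ii) holds because $U$ has type $+$. Property (iii) holds because $\mu^0$ has the form (5.1) and every construction above is pointwise in $\lambda$.

Since $s_1\ge m_0+d+4$, the series $\mathbf W_b=\sum_aU_{ab}W_a$ converges in $\|\cdot\|_4$. Applying $\mathcal L$ termwise and using (6.8) and (7.1) gives (5.2). ∎

## 8. The Newton iteration

Fix $K\ge2\bar s+6$ and $\delta\in(0,\gamma)$ such that, on the set $|\mathbf u|_K\le\delta$, Proposition 5.1 and Theorem 5.2 hold with fixed constants and the $o(1)$ terms in (5.1) and (5.3) are at most $\gamma$. With $A$ as in Theorem 5.2, put
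$$
\mathtt a=2(K+\sigma_*+1),\qquad N_n=(16A)^nN_0,\qquad E_0=N_0^{-\mathtt a},\qquad E_{n+1}=E_n/N_n .
$$
We take $N_0\ge(16A)^{\mathtt a}$ large, and then $\varepsilon$ small. Constants $C$ below do not depend on $n$, $N_0$ or $\varepsilon$.

By induction, $E_n\le N_n^{-\mathtt a}$. Since $E_n=E_0\prod_{i<n}N_i^{-1}$, the sequence $E_n$ in fact decays faster than every power of $N_n$.

### 8.1. The scheme

We construct states $\mathbf u_n=(\varepsilon,\omega^{(n)},v_n)$ and real anti-reversible functions $f_n=\Pi_{N_n}f_n$, all independent of $\vartheta$. Write $\mathcal F_n=\mathcal F(v_n,\omega^{(n)})$ and $t_n=\Pi_{N_n}^\perp\mathcal F_n$, and let $\mathcal L_n$ be the linearized operator at $\mathbf u_n$. The function $f_n$ will be small for all $\kappa$, and it will equal $\Pi_{N_n}\mathcal F_n$ for the non-resonant ones.

Start from $v_0$, $\omega^{(0)}=\vec\omega$ and $f_0=\Pi_{N_0}\mathcal F_0$. Given $\mathbf u_n$ and $f_n$, let $(h,\theta,\hat\omega_n)$ be provided by Theorem 5.2 for $f=-f_n$. Define
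$$h_n=\Pi_{AN_n}h,\qquad v_{n+1}=v_n+h_n,\qquad \omega^{(n+1)}=\omega^{(n)}+\hat\omega_n,$$
$$Q_n=\mathcal F_{n+1}-\mathcal F_n-\mathcal L_nh_n-\hat\omega_n\cdot\partial_\varphi v_n,$$
$$f_{n+1}=\Pi_{N_{n+1}}\big[t_n+\theta\cdot\partial_\varphi(f_n+t_n)-\mathcal L_n(h-h_n)+Q_n\big]. \tag{8.1}$$
These definitions preserve the required symmetries.

**Lemma 8.1 (Convergence).** *For every $n\ge0$,*
$$\|f_n\|_0\le E_n,\qquad \|t_n\|_2\le E_n^2,\qquad \|h_n\|_K+|\hat\omega_n|_q\le E_n^{1/2}. \tag{8.2}$$

*Proof.* Since $v_0$ solves the linear equations, Lemma 2.1 gives $\|\mathcal F_0\|_2\le C\varepsilon\le E_0^2$. So the first two bounds hold for $n=0$.

Assume the first two bounds at step $n$ and the third at all earlier steps. Then $|\mathbf u_n|_K\le\varepsilon+2E_0^{1/2}\le\delta/2$, so Theorem 5.2 applies.

*The correction.* By (5.4), for every $s\geq 0$,
$$\|h_n\|_s+\|\theta\|_0+|\hat\omega_n|_q\le C_sN_n^{s+\sigma_*}E_n . \tag{8.3}$$
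Taking $s=K$ proves the third bound, because $E_n^{1/2}\le N_n^{-K-\sigma_*-1}$.

*Low frequencies.* Lemma 2.1(ii) and Cauchy's inequalities give
$$\|\mathcal L_n(h-h_n)\|_0\le C\|h-h_n\|_4,\qquad \|Q_n\|_0\le C(\|h_n\|_4+|\hat\omega_n|_q)^2.$$
By (5.4), (8.1) and (8.3),
$$
\|f_{n+1}\|_0\le C\big(E_n^2+N_n^{\sigma_*+2}E_n^2+N_n^{-2}E_n+N_n^{2\sigma_*+8}E_n^2\big)\le CN_n^{-2}E_n\le E_{n+1}.
$$

*High frequencies.* Put $\sigma_n=\log(1/E_n)/(4AN_n)$. This sequence decreases because $E_{n+1}\ge E_n^2$, and $\sigma_0\le1$ for large $N_0$. Since $h_i$ has degree at most $AN_i$, for $i\le n$ we have
$$\|h_i\|_{6,\sigma_n}\le e^{\sigma_iAN_i}\|h_i\|_6\le E_i^{1/4}.$$
Hence $\|v_{n+1}\|_{6,\sigma_n}\le C$, and Lemma 2.1(ii) gives $\|\mathcal F_{n+1}\|_{2,\sigma_n}\le C$. Therefore
$$\|t_{n+1}\|_2\le Ce^{-\sigma_nN_{n+1}}=CE_n^4\le E_{n+1}^2.\qquad∎$$

### 8.2. Proof of Theorem 4.1

By (8.3) and the decay of $E_n$, the states $\mathbf u_n$ converge in every norm to a state $\mathbf u_\infty=(\varepsilon,\omega^{(\infty)},v_\infty)$ with $|\mathbf u_\infty|_K\le\delta/2$. For $0\le n\le\infty$, let $\Delta_\iota^{(n)}$ be the divisors that Proposition 5.1 attaches to $\mathbf u_n$. Assertion (a) follows from the choice of $K$ and $\delta$.

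*Proof of (b).* Consider the state
$$\mathbf u_n+\vartheta E_n^{-1/4}(\mathbf u_\infty-\mathbf u_n),\qquad \vartheta\in[0,1].$$
By (8.2), its size is at most $\delta/2+CE_n^{1/4}\le\delta$. By Proposition 5.1(iii), its divisors equal $\Delta_\iota^{(n)}$ at $\vartheta=0$ and $\Delta_\iota^{(\infty)}$ at $\vartheta=E_n^{1/4}$. Their $\vartheta$-derivatives are bounded by $C|\iota|^2$, by (5.3). Thus
$$|\Delta_\iota^{(n)}-\Delta_\iota^{(\infty)}|\le C|\iota|^2E_n^{1/4}\le C|\iota|^2\,2^{-n}E_0^{1/4}.$$
For $n\ge|\iota|$ and $N_0$ large, this is at most $\gamma|\iota|^{-\tau}$.

*Proof of (c).* Let $\kappa\in\mathcal G$. The indices $(\ell,j_0,j_0)$ show that $\omega^{(\infty)}$ is Diophantine.

Suppose that $\mathcal F_n=f_n+t_n$ at $\kappa$, as is the case for $n=0$. By (5.5), the bracket in (8.1) then equals $\mathcal F_{n+1}$, so $\mathcal F_{n+1}=f_{n+1}+t_{n+1}$. This identity therefore holds for all $n$, and (8.2) gives $\mathcal F(v_\infty,\omega^{(\infty)})=0$.

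It remains to prove stability. Apply Proposition 5.1 to $\mathbf u_\infty$, and write $\omega=\omega^{(\infty)}$. By (2.3), $\mathcal L\partial_{\varphi_j}v_\infty=0$. For
$$h(t)=\theta(t)\cdot\partial_\varphi v_\infty(\omega t)+\sum_{a\in\mathcal J}z_a(t)\mathbf W_a(\omega t),$$
formula (5.2) gives
$$
\partial_th-dX(\varepsilon v_\infty(\omega t))h=(\dot\theta+\mathbf bz)\cdot\partial_\varphi v_\infty+\sum_{a\in\mathcal J}(\dot z_a-i\mu_az_a)\mathbf W_a .
$$
Recall that $\mu_a=0$ for $a\in\mathbb S$. With $y=(z_a)_{a\in\mathbb S}$, we obtain (1.2).

This computation holds first for finitely supported $z$. By Proposition 5.1(i) and density, the flow of (1.2) then defines a strongly continuous propagator $\mathcal U(t,t')$ of the linearized equations on $\mathcal H^s$, for $|s|\le\bar s+2$. It gives all solutions $h\in C(\mathbb R,\mathcal H^s)$ with $|s|\le\bar s$, because $\mathcal U(0,t)h(t)$ has zero derivative in $\mathcal H^{s-2}$. The $\mu_a$ are real, so every $|z_a(t)|$ is constant. The uniform bounds on $\mathbf W^{\pm1}$ now give the stability estimate stated after Theorem 1.1. ∎
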